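\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}

\newcommand{\Ex}{\mathop{{\bf E}\/}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sd}{\mathtt{sd}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{definition}{Definition}

\title{A Short Proof of the Sketching Theorem for\\ Regularized Weighted Low Rank Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ban, Woodruff and Zhang showed that one Gaussian sketch with $O((s+\log(1/\eps))/\eps)$ rows gives a $(1+\eps)$-approximate solution to a sum of arbitrarily many ridge regression problems, each of statistical dimension at most $s$. This is the structural theorem behind their algorithms for regularized weighted low rank approximation. We give a short proof based on Gaussian integration by parts. It uses no matrix concentration, no bound on a smallest singular value, and no conditioning. It also gives a little more: with $\ell>6(s+1)$ rows, the expected cost is at most $\ell/(\ell-6(s+1))$ times the optimum, so $O((s+1)/\eps)$ rows suffice.
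\end{abstract}

\section{Introduction}

An instance of regularized weighted low rank approximation consists of matrices $A,W\in\R^{n\times d}$, a target rank $k$, and a parameter $\lambda>0$. We take $k\le d\le n$. The goal is to choose $U\in\R^{n\times k}$ and $V\in\R^{k\times d}$ for which
\begin{equation}\label{eq:wlra}
C(U,V)=\|W\circ(UV-A)\|_F^2+\lambda\|U\|_F^2+\lambda\|V\|_F^2
\end{equation}
is within a factor $1+\eps$ of its minimum $\OPT$. Here $\circ$ is the entrywise product, and $0<\eps\le 1/2$.

Without regularization the problem is NP-hard \cite{GG11}, but Razenshteyn, Song and Woodruff \cite{RSW16} solved it in time $n^{O(k^2r/\eps)}$ when $W$ has rank $r$. For fixed $U$, each column of $V$ solves its own regression problem. They compress all $d$ of these problems with a single random matrix, which leaves few enough unknowns for a polynomial system solver.

Ban, Woodruff and Zhang \cite{BWZ19} showed that regularization lets one replace $k$ by a statistical dimension $s$, which may be far smaller. Their main structural theorem \cite[Theorem 2]{BWZ19} says that a sketch with $O((s+\log(1/\eps))/\eps)$ rows preserves the total cost of the $d$ ridge regression problems. The number of rows ends up in the exponent of the running time, so it must not depend on $d$. For this one bounds the \emph{expected} cost of each problem, including the contribution of rare sketches that nearly annihilate an important direction.

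The proof in \cite{BWZ19}, which is the only one we know of, handles those sketches directly. It splits each matrix into a head and a tail, introduces upper and lower distortion factors, and conditions on the size of a product of distortions. It then integrates tail bounds that come from approximate matrix multiplication in terms of stable rank \cite{CNW16} and from estimates for Gaussian condition numbers \cite{CD08}.

Several related results are known. Avron, Clarkson and Woodruff \cite{ACW17} sketch a single ridge regression problem down to its statistical dimension, with constant success probability. For $\lambda=0$, Bartan and Pilanci \cite{BP20} computed the expected error of a Gaussian sketch exactly; see also \cite{EW26}. Derezi\'nski, Lacotte, Pilanci and Mahoney \cite{DLPM21} estimate two moments of the regularized sketched inverse, conditioned on a subspace embedding event. Closest to us in spirit, Mourtada and Rosasco \cite{MR22} analyze random design ridge regression in expectation without matrix concentration. They assume samples of norm at most some $\rho$, and lose factors of $1+\rho^2/(\lambda\ell)$ with $\ell$ samples. Such factors cannot be bounded in terms of $s/\ell$.

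\subsection{Our Contributions}

{\bf A Shorter Proof:} We prove the structural theorem (Theorem~\ref{thm:main} below) with no estimate on the probability of a bad sketch. Integration by parts bounds the expected excess cost by $O((s+1)/\ell)$ times the expected cost itself, and we rearrange. The main point is to insert the \emph{unsketched} inverse as a weight before integrating by parts. A random trace that could be as large as $\ell$ then becomes at most $s$ for every sketch, good or bad.

The integration by parts formula is the classical Stein--Haff identity \cite{Haf79,Ste81}, which we prove in the form we need. Its use to obtain recursive bounds on inverse Wishart moments is also known \cite{Haf79,CW17}. Bellec \cite{Bel20} differentiates the residual of a penalized regression with respect to a Gaussian design in order to estimate out-of-sample error. The expected trace in Claim~\ref{claim:trace} is the quantity that \cite{MR22} bound by exchangeability. What we add is the choice of weight and the resulting closed system of inequalities.

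{\bf A Smaller Sketch:} The proof has explicit constants and removes the $\log(1/\eps)$ term. The expected relative error is $O((s+1)/\ell)$. This order is correct for $s\ge1$, since at $\lambda=0$ the exact value is $s/(\ell-s-1)$ \cite{BP20}.

{\bf Consequences:} In Section~\ref{sec:alg} we derive the rank reduction and the two general algorithms of \cite[Theorems 3--5]{BWZ19}, using one sketch instead of two. We do not revisit the speedups for special inputs in \cite[Section 5]{BWZ19}.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean norm and $\preceq$ for the positive semidefinite order. The $i$th row and $j$th column of $A$ are $A_{i,:}$ and $A_{:,j}$, and $D_w$ is the diagonal matrix with diagonal $w$. We use the fact that $\tr(PQ)\ge0$ whenever $P,Q\succeq0$.

\begin{definition}
If $M$ has nonzero singular values $\sigma_i$ and $\lambda\ge0$, its statistical dimension is $\sd_\lambda(M)=\sum_i\sigma_i^2/(\sigma_i^2+\lambda)$.
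\end{definition}

\begin{definition}
A Gaussian sketch is a matrix $S\in\R^{\ell\times n}$ with independent $N(0,1/\ell)$ entries.
\end{definition}

\subsection{Previous Techniques}

The following decision procedure is needed only in Section~\ref{sec:alg}.

\begin{theorem}[\cite{Ren92,BPR96}]\label{thm:solver}
Consider $m$ polynomial equations and inequalities in $N$ real variables, with degrees at most $q\ge2$ and integer coefficients of at most $H$ bits. Whether they have a common solution can be decided in time $(mq)^{O(N)}\poly(H)$.
\end{theorem}

The one tool in our main proof is the following form of the Stein--Haff identity.

\begin{lemma}\label{lem:stein}
Let $S$ be a Gaussian sketch and $Z=S^TS$. Let $Y$ and finitely many $P_i,Q_i$ be bounded smooth functions of $S$ with values in $\R^{n\times n}$. Suppose that $\partial Y=-\sum_iP_i(\partial Z)Q_i$ for each partial derivative $\partial=\partial/\partial S_{ja}$. Then
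\[
\ell\,\Ex\tr\big((I-Z)Y\big)=\sum_i\Ex\big[\tr(ZP_i)\tr(Q_i)+\tr(ZP_iQ_i^T)\big].
\]
\end{lemma}

\begin{proof}
We have $\tr(ZY)=\sum_{j,a}S_{ja}(SY)_{ja}$ and $\partial Z=e_ae_j^TS+S^Te_je_a^T$. Integrating by parts in the variable $S_{ja}$,
\[
\ell\,\Ex\big[S_{ja}(SY)_{ja}\big]=\Ex\big[\partial(SY)_{ja}\big]
=\Ex\Big[Y_{aa}-\sum_i\big((SP_i)_{ja}(SQ_i)_{ja}+(SP_iS^T)_{jj}(Q_i)_{aa}\big)\Big].
\]
Sum over $j\le\ell$ and $a\le n$.
\end{proof}

\section{Multiple Regression Sketches}

We now state and prove the structural theorem.

\begin{theorem}\label{thm:main}
Let $M^{(1)},\dots,M^{(d)}\in\R^{n\times k}$, $b^{(1)},\dots,b^{(d)}\in\R^n$, $\lambda\ge0$, and $s\ge\max_i\sd_\lambda(M^{(i)})$. Let $S$ be a Gaussian sketch with $\ell>6(s+1)$ rows. Let $x^{(i)}$ minimize $F_i(z)=\|M^{(i)}z-b^{(i)}\|^2+\lambda\|z\|^2$, and let $y^{(i)}$ minimize $\|S(M^{(i)}z-b^{(i)})\|^2+\lambda\|z\|^2$. Then, for each $i$,
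\begin{equation}\label{eq:main}
\Ex F_i(y^{(i)})\le\frac{\ell}{\ell-6(s+1)}\,F_i(x^{(i)}).
\end{equation}
Consequently, if $0<\eta<1$ and $\ell\ge6(s+1)(1+\frac1{\eta\eps})$, then with probability at least $1-\eta$,
\[
\sum_{i=1}^dF_i(y^{(i)})\le(1+\eps)\sum_{i=1}^dF_i(x^{(i)}).
\]
\end{theorem}

For constant $\eta$, the condition on $\ell$ holds with the sketch size $\Theta((s+\log(1/\eps))/\eps)$ of \cite[Theorem 2]{BWZ19}, so that theorem follows.

\begin{proof}
The second assertion is Markov's inequality for the nonnegative variable $\sum_i(F_i(y^{(i)})-F_i(x^{(i)}))$. To prove \eqref{eq:main}, we drop the index $i$ and take $s=\sd_\lambda(M)$.

We may assume that $\lambda>0$ and that $M$ is square and invertible. Indeed, padding the data with zeros makes $M$ square without changing $s$ or the costs. For $\lambda>0$ and fixed $S$, all quantities are continuous in $M$, so Fatou's lemma extends \eqref{eq:main} to singular $M$. Letting $\lambda\downarrow0$ gives the case $\lambda=0$ in the same way. (There $\ker SM=\ker M$ almost surely, so all sketched minimizers have the same cost.)

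Now use $Mz$ as the variable, keeping the names $F,x,y$. With $\Lambda=\lambda(MM^T)^{-1}\succ0$ and $Z=S^TS$, the vectors $x$ and $y$ minimize, respectively,
\[
F(z)=\|b-z\|^2+z^T\Lambda z\qquad\text{and}\qquad(b-z)^TZ(b-z)+z^T\Lambda z.
\]
Define the two inverses, the two residuals, and the error by
\[
R=(Z+\Lambda)^{-1},\qquad R_0=(I+\Lambda)^{-1},\qquad u=b-y,\qquad u_0=b-x,\qquad v=x-y=u-u_0.
\]
Then $\tr R_0=s$, $RZ=I-R\Lambda$, and $\partial R=-R(\partial Z)R$. The normal equations say that $(Z+\Lambda)u=\Lambda b=(I+\Lambda)u_0$. Hence
\begin{equation}\label{eq:normal}
Zu=\Lambda y,\qquad(I-Z)u=(I+\Lambda)v,\qquad F(y)-F(x)=v^T(I+\Lambda)v.
\end{equation}
Since $R\preceq\Lambda^{-1}$ and $u=R\Lambda b$, all of $R,u,v,y$ are bounded smooth functions of $S$. In particular, $\mu=\Ex F(y)$ and $\bar\tau=\Ex\tau$ are finite, where $\tau=\tr R$.

We will use two weights, $\Theta=I$ and $\Theta=R_0$. Put $t(\Theta)=\tr(RZ\Theta)$. For every $S$,
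\begin{equation}\label{eq:key}
0\le t(I)\le\ell,\qquad\qquad t(R_0)=s-\tr(R\Lambda R_0)\le s.
\end{equation}
The first bound holds because $0\preceq R^{1/2}ZR^{1/2}\preceq I$ and this matrix has rank at most $\ell$. The second holds because $\Lambda R_0\succeq0$.

\begin{claim}\label{claim:trace}
$\displaystyle\Ex t(I)\le\bar\tau\le\frac{\ell s}{\ell-s-1}$.
\end{claim}

\begin{proof}
Lemma~\ref{lem:stein} with $Y=\Theta R$ and $(P_1,Q_1)=(\Theta R,R)$ gives
\[
\ell\,\Ex\tr\big(R(I-Z)\Theta\big)=\Ex\big[t(\Theta)\,\tau+\tr(RZ\Theta R)\big].
\]
For $\Theta=I$, the left side is $\ell(\bar\tau-\Ex t(I))$ and the right side is nonnegative. For $\Theta=R_0$, the left side is $\ell(\bar\tau-s)$, because $R(I-Z)R_0=R-R_0$. The right side is at most $(s+1)\bar\tau$, by \eqref{eq:key} and
\[
\tr(RZR_0R)=\tr(R_0R)-\tr(R\Lambda R_0R)\le\tau.\qedhere
\]
\end{proof}

\begin{claim}\label{claim:error}
For $\Theta\in\{I,R_0\}$, we have $\ \ell\,\Ex\big[v^T(I+\Lambda)\Theta v\big]\le\Ex\big[t(\Theta)\|u\|^2\big]+(2+\bar\tau/4)\,\mu$.
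\end{claim}

\begin{proof}
Since $\partial v=\partial u=-R(\partial Z)u$, Lemma~\ref{lem:stein} applies to $Y=\Theta vu^T$ with $(P_1,Q_1)=(\Theta R,uu^T)$ and $(P_2,Q_2)=(\Theta vu^T,R)$. By \eqref{eq:normal}, $\tr((I-Z)Y)=v^T(I+\Lambda)\Theta v$. Therefore
\[
\ell\,\Ex\big[v^T(I+\Lambda)\Theta v\big]=\Ex\big[t(\Theta)\|u\|^2+u^TZ\Theta Ru+\tau\,u^TZ\Theta v+u^TRZ\Theta v\big].
\]
Let $N=\Lambda\Theta$, which is symmetric with $0\preceq N\preceq\Lambda$, and let $w=y-v$. Substitute $Zu=\Lambda y$ and $RZ=I-R\Lambda$, and recall that $y+v=x$. The last three terms become
\begin{align*}
u^T\Theta v+u^TRNw+\tau\,y^TNv
&=u^T\Theta v+u^TRNw-\frac\tau4\,w^TNw+\frac\tau4\,x^TNx\\
&\le u^T\Theta v+\frac1\tau\,u^TRNRu+\frac\tau4\,x^TNx,
\end{align*}
where we completed the square in $w$. Now $RNR\preceq R(Z+\Lambda)R=R\preceq\tau I$. Also $\|u\|^2\le F(y)$, and $\|v\|^2\le F(y)$ by \eqref{eq:normal}. So each of the first two terms is at most $F(y)$. Finally, $x^TNx\le F(x)\le\mu$. Taking expectations proves the claim.
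\end{proof}

Apply Claim~\ref{claim:error} first with $\Theta=R_0$. By \eqref{eq:key},
\[
\ell\,\Ex\|v\|^2\le(s+2+\bar\tau/4)\,\mu.
\]
Next take $\Theta=I$. By \eqref{eq:key} again, $t(I)\|u\|^2\le2t(I)\|u_0\|^2+2\ell\|v\|^2$, and $\|u_0\|^2\le F(x)\le\mu$. Using \eqref{eq:normal} and Claim~\ref{claim:trace},
\[
\ell\,(\mu-F(x))\le2\bar\tau\mu+2\ell\,\Ex\|v\|^2+(2+\bar\tau/4)\,\mu\le\Big(2s+6+\frac{11}4\bar\tau\Big)\mu.
\]
As $\ell>6(s+1)$, Claim~\ref{claim:trace} gives $\bar\tau\le6s/5$. The right side is thus at most $6(s+1)\mu$, and rearranging gives \eqref{eq:main}.
\end{proof}

The preliminaries of \cite{BWZ19} mention CountSketch as an alternative distribution, although their proof and their theoretical algorithms use Gaussian matrices. The theorem is false for CountSketch whenever $\ell<n$. To see this, take $k=1$, $d=n(n-1)$ and $\lambda=1/d$, and let $M^{(i)}=b^{(i)}$ range over the vectors $e_a\pm e_{a'}$ with $a<a'$. Then $s<1$, and taking $z=1$ in every problem costs $1$ in total. Any CountSketch matrix has two columns that agree up to sign, so it annihilates one of these vectors. That problem has $y^{(i)}=0$, which alone costs $2$.

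\section{Algorithms}\label{sec:alg}

We return to \eqref{eq:wlra} with $\lambda>0$. Fix a minimizer $(U^*,V^*)$, write $D_j=D_{W_{:,j}}$, and let $r$ be the rank of $W$. We assume we are given a bound $s\ge\max_j\sd_\lambda(D_jU^*)$; the parameter $s$ of \cite{BWZ19} is such a bound. Set
\[
\ell=\lceil6(s+1)(1+10/\eps)\rceil=O((s+1)/\eps).
\]
For running times, $\lambda$ and the entries of $A$ and $W$ are rationals of at most $L$ bits. After rescaling, $L$ corresponds to the parameter $\log(\Delta/\delta)$ of \cite{BWZ19}, except that we also count the bits of $\lambda$.

\subsection{Sketching and the Polynomial Solver}

We follow the method of \cite{RSW16,BWZ19}, but sketch only the problems for $V$ and then solve for $U$ exactly. Choose columns $w_1,\dots,w_r$ of $W$ and coefficients $c_{tj}$ with $W_{:,j}=\sum_tc_{tj}w_t$. Draw a Gaussian sketch $S\in\R^{\ell\times n}$. For a matrix $X\in\R^{r\ell\times k}$ with blocks $X_1,\dots,X_r\in\R^{\ell\times k}$, define
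\[
G_j=\sum_{t=1}^rc_{tj}X_t,\qquad V(X)_{:,j}=(G_j^TG_j+\lambda I)^{-1}G_j^TSD_jA_{:,j}.
\]
Let $U(X)$ minimize $C(\,\cdot\,,V(X))$. With $V=V(X)$, its rows are
\[
U(X)_{i,:}=A_{i,:}D_{W_{i,:}}^2V^T\big(VD_{W_{i,:}}^2V^T+\lambda I\big)^{-1}.
\]
Put $\Phi(X)=C(U(X),V(X))$.

At the point $X^*$ with blocks $X_t^*=SD_{w_t}U^*$, we have $G_j=SD_jU^*$. The columns of $V(X^*)$ are then the sketched solutions for $M^{(j)}=D_jU^*$ and $b^{(j)}=D_jA_{:,j}$, and the columns of $V^*$ are the exact solutions. By Theorem~\ref{thm:main}, with probability at least $0.9$,
\begin{equation}\label{eq:witness}
\Phi(X^*)\le C(U^*,V(X^*))\le(1+\eps)\OPT.
\end{equation}

\begin{theorem}\label{thm:alg}
A randomized algorithm running in time $n^{O(rk(s+1)/\eps)}\poly(L)$ returns, with probability at least $0.8$, factors $U,V$ with $C(U,V)\le(1+\eps)\OPT$.
\end{theorem}

\begin{proof}
We may assume $\ell\le n$, since otherwise we can use $S=I_n$, for which \eqref{eq:witness} is immediate. Below, $B$ denotes explicit quantities of size $\poly(n,L,\log(1/\eps))$.

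We first bound the precision needed. If $W\circ A=0$, return zero factors. Otherwise pick $i,j$ with $W_{ij}A_{ij}\ne0$. Considering whether $|(UV)_{ij}|\le|A_{ij}|/2$ shows that
\[
\OPT\ge\min\{W_{ij}^2A_{ij}^2/4,\ \lambda|A_{ij}|\}\ge2^{-B}.
\]
We have $\lambda\|U^*\|_F^2\le C(0,0)$, and $\|S\|_F^2\le10n$ with probability at least $0.9$ by Markov's inequality. On that event $\|X^*\|_F\le2^B$. Every matrix inverted in the definition of $\Phi$ is $\succeq\lambda I$. So on the box where the entries of $X$ and $S$ have magnitude at most $2^B$, the function $\Phi$ is $2^{\poly(B)}$-Lipschitz in $(X,S)$. Rounding $S$ or $X$ to $\poly(B)$ bits therefore changes $\Phi$ by at most $\eps\OPT$. We round $S$ in this way.

By Cramer's rule, $\Phi$ is a ratio of two polynomials of degree $\poly(n)$ in the $r\ell k$ entries of $X$. The denominator is positive and the coefficients have $\poly(B)$ bits. These polynomials can be written out in time $n^{O(r\ell k)}\poly(B)$. Theorem~\ref{thm:solver} decides, within the same time, whether a given rational box contains a point with $\Phi(X)\le\theta$.

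Binary search on $\theta$ finds the minimum of $\Phi$ over the initial box up to an additive $\eps\OPT$. Keeping the final feasible $\theta$, bisect each coordinate $\poly(B)$ times, always retaining a feasible half. By \eqref{eq:witness}, this yields a rational $X$ with $\Phi(X)\le(1+O(\eps))\OPT$. Return $U(X)$ and $V(X)$, having first divided $\eps$ by a suitable constant.
\end{proof}

\subsection{Eliminating the Rank}

Write $\OPT(k)$ for the optimum of \eqref{eq:wlra} with inner dimension $k$.

\begin{theorem}\label{thm:rank}
We have $\OPT(r\ell)\le(1+\eps)\OPT(k)$. Moreover, the guarantee of Theorem~\ref{thm:alg} can be achieved in time $n^{O(r^2(s+1)^2/\eps^2)}\poly(L)$.
\end{theorem}

\begin{proof}
Both statements are immediate if $k\le r\ell$, so let $k>r\ell$. For an orthogonal matrix $T\in\R^{k\times k}$, we have $V(XT)=T^TV(X)$ and $U(XT)=U(X)T$. Hence $\Phi(XT)=\Phi(X)$.

Since $X^*$ has only $r\ell$ rows, some $T$ makes all but the first $r\ell$ columns of $X^*T$ zero. The corresponding rows of $V(X^*T)$ and columns of $U(X^*T)$ are then zero as well, and can be deleted. Together with \eqref{eq:witness}, this proves the first statement. Since $\|X^*T\|_F=\|X^*\|_F$, it also shows that the search in Theorem~\ref{thm:alg} may be restricted to the first $r\ell$ columns of $X$. This leaves $(r\ell)^2$ variables.
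\end{proof}

\end{document}
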